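\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\title{Embedded discrete conformal maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caE}{\mathcal{E}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\section{Introduction.}

A discrete conformal map (DCM), in the sense of Bobenko \& Pinkall \cite{BobP}, is a map $z$ on $\Z^2$
whose elementary quadrilaterals all have one cross-ratio:
\begin{equation}
\label{eq:dcm}
\frac{(z_{k,m+1}-z_{k,m})(z_{k+1,m}-z_{k+1,m+1})}{(z_{k,m}-z_{k+1,m})(z_{k+1,m+1}-z_{k,m+1})}=q.
\end{equation}
This equation is integrable \cite{NijC} and has many solutions. Hertrich-Jeromin, McIntosh, Norman \&
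Pedit \cite{HMNP} construct the periodic ones from hyperelliptic curves, and obtain infinite
dimensional families by dressing. These constructions do not tell us which solutions resemble
conformal maps, since neighbouring quadrilaterals may fold over one another. In this article we take
$q<0$, so that the quadrilaterals are inscribed in circles, and ask which DCM's into the plane are
immersed and which are embedded. The case $q=-1$ is the classical one.

A basic test for any discrete notion of conformality is whether it reproduces the theorem that an
injective entire function is affine. Hexagonal circle packings pass this test (Rodin \& Sullivan
\cite{RodS}). So do Schramm's circle patterns \cite{Sch}, which are the DCM's with $q=-1$ whose
quadrilaterals are right-angled kites, and so do more general disk patterns (He \cite{He}).
B\"ucking \cite{Buc} has proved the corresponding uniqueness theorem in a sector, for the circle pattern
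$Z^\gamma$ of \cite{Bob,AgaB,Aga}. For general DCM's we must make room for some obvious examples. Any
convex quadrilateral tiles the plane by half-turns about the midpoints of its sides, and the
vertices of this tiling,
\begin{equation}
\label{eq:tiling}
z_{k,m}=d+k\alpha+m\beta+(-1)^{k+m}e,
\end{equation}
form a DCM. We call these the {\em periodic tilings}. The rigidity question is whether they are the
only embedded DCM's. The proofs for circle patterns rest on the radii, which a general DCM does not
have, and we know of no earlier answer in either direction.

Our main aim is to show that the answer is {\em no}. For every $q<0$ we construct a one-parameter
family of non-periodic tilings of the whole plane by convex quadrilaterals of cross-ratio $q$
(theorem \ref{th:example}). They are explicit: half of the vertices are products of gamma functions and
the other half involve a quotient of hypergeometric functions. One member of the family maps a quadrant
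onto a quadrant, so B\"ucking's theorem also fails for general DCM's.

We then show what must be assumed to recover rigidity. If the angles of an immersed DCM are bounded below,
it is a periodic tiling or one of the discrete exponentials and zigzags of \cite{HMNP}
(theorem \ref{th:rigid}). In particular, if it is embedded it is a periodic tiling. For periodic maps
no bound is needed: the exponentials and zigzags, which come from a spectral curve of genus zero, are the
only periodic immersions (theorem \ref{th:periodic}). Finally, $Z^\gamma$ is the only immersion of
the quadrant with its boundary conditions and with angles bounded below (theorem \ref{th:sector} and
corollary \ref{cor:power}).

Section 2 contains the construction. We write down a solution on a half lattice which depends on a complex
parameter, and tune the imaginary part of this parameter so that the boundary becomes straight. The
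solution can then be reflected. The difficulty is to show that no quadrilateral folds. This follows from an
integral identity for the hypergeometric equation, whose range of positivity ends exactly at the
value we need. Gamma quotients and hypergeometric functions are familiar from the study of $Z^\gamma$
\cite{AgaB,AHKM}, and product solutions of a similar kind occur in \cite{BSST}. What is new here is the
reflection and the positivity.

Sections 3 and 4 treat rigidity. We use the logarithm of the Hirota variable (see e.g.\ \cite{BobMS}) and
observe that for immersions it satisfies a monotone elliptic system. We then compare a solution with
its translates, as Hua \& Zhou \cite{HuaZ} do for circle packings, using standard energy estimates in
place of their scalar Liouville theorem.

\section{A Non-periodic Tiling of the Plane.}

\subsection{Preliminaries.}

Throughout, $q<0$ and $z$ takes values in $\C$. Let $Q_{k,m}$ be the quadrilateral with vertices
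$z_{k,m},z_{k+1,m},z_{k+1,m+1},z_{k,m+1}$. Since $q<0$ these lie in cyclic order on a circle or a line.
So if three of them are not collinear then $Q_{k,m}$ is strictly convex. It is positively oriented
when, at some vertex $v$ with successor $v'$ and predecessor $v''$, we have $\im[(v''-v)/(v'-v)]>0$.

We call $z$ an {\em immersion} if every $Q_{k,m}$ is strictly convex and positively oriented, and an {\em
embedding} if, in addition, their interiors are disjoint. Up to a reflection, and the exclusion of flat
quadrilaterals, these are the definitions of \cite{AgaB,Aga}. At each vertex of an immersion the four angles are
less than $\pi$, so their sum is $2\pi$.

The point $(k,m)$ is {\em even} or {\em odd} according to the parity of $k+m$. Cut each unit square along the
diagonal joining its even corners and extend $z$ affinely over the triangles. For an immersion this
extension $\R^2\to\C$ is a local homeomorphism. If it is also proper then it is a covering, hence a homeomorphism,
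and the quadrilaterals tile the plane.

\subsection{The formula.}

Define $\tau>0$ by $q=-1/\sinh^2\tau$ and put $s=1/q$. Fix $\kappa\in\R$ and set
\[
\nu=\kappa+\frac{\pi i}{2\tau},\qquad a=\frac{k+1+\nu-m}{2},\qquad b=\frac{k+1-\nu+m}{2}.
\]
Thus $a+b=k+1$ and $\im a=-\im b=\pi/4\tau$. Let $F$ be the Gauss hypergeometric function, let
$\vartheta=s\,d/ds$, and define
\[
X(x)=\frac{\Gamma(x+\frac12)}{\Gamma(x)},\qquad
p=p(a,b)=\frac{\vartheta F(a,b;a+b+\frac12;s)}{F(a,b;a+b+\frac12;s)}.
\]
We will see in lemma \ref{lem:positive} that the last denominator does not vanish. For $k\geq0$ put
\begin{equation}
\label{eq:zeta}
\zeta_{k,m}=\left\{\begin{array}{ll}
X(a)X(b)& k+m\ \hbox{even},\\[1ex]
X(a+\frac12)X(b+\frac12)\Big(1+\dfrac{p}{2ab}\Big)& k+m\ \hbox{odd},\end{array}\right.
\end{equation}
and finally
\begin{equation}
\label{eq:z}
z_{k,m}=i\nu-2i\tan(\pi\nu/2)\,\zeta_{k,m}\quad(k\geq0),\qquad z_{k,m}=-\overline{z_{-k,m}}\quad(k<0).
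\end{equation}

\begin{thm}
\label{th:example}
For every $q<0$ and $\kappa\in\R$ the map (\ref{eq:z}) is an embedded discrete conformal map of cross-ratio
$q$, and its quadrilaterals tile the whole plane. It is not M\"obius equivalent to a periodic tiling. For each
$q$ these maps fall into uncountably many classes under M\"obius transformations and symmetries of $\Z^2$.
\end{thm}

\subsection{The half lattice.}

The orientation of every quadrilateral is controlled by the next lemma.

\begin{lem}
\label{lem:positive}
Suppose that $r=a+b$ is real and positive and that $N=\im a$ satisfies $0<4N\tau\leq\pi$. Then
$F(a,b;r+\frac12;-\sinh^2\tau)\neq0$ and
\[
\im(p/b)<0<\im(p/a).
\]
\end{lem}
{\bf Proof.} For $f(t)=F(a,b;r+\frac12;-\sinh^2t)$ the hypergeometric equation reads
\begin{equation}
\label{eq:radial}
f''+2r\coth t\,f'+4abf=0,\qquad f(0)=1,\quad f'(0)=0.
\end{equation}
Put $g=-f'/2b$, so that $f'=-2bg$ and $g'=2af-2r\coth t\,g$. With $\mu=a-b$, the functions
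$f_\pm=f\pm g$ satisfy
\[
\begin{array}{l}
f_+'=(\mu-r\coth t)f_++r(\coth t+1)f_-,\\[.5ex]
f_-'=(-\mu-r\coth t)f_-+r(\coth t-1)f_+.
\end{array}
\]
Since $\mu-\bar\mu=4iN$, the function $W=(\sinh t)^{2r}f_+\bar f_-$ satisfies $W'=4iNW+P$, where
\[
P=r(\sinh t)^{2r}\left[(\coth t+1)|f_-|^2+(\coth t-1)|f_+|^2\right].
\]
Now $P\geq0$, $P$ is positive for small $t>0$, and $W(0)=0$. Therefore
\[
\im W(\tau)=\int_0^\tau\sin\big(4N(\tau-t)\big)P(t)\,dt>0,
\]
because $4N\tau\leq\pi$. But $\im(f_+\bar f_-)=2\im(g\bar f)$, so $f(\tau)\neq0$ and $\im(g/f)>0$ at
$t=\tau$. As $\vartheta=\frac12\tanh t\,d/dt$ we have
\begin{equation}
\label{eq:p}
p=\tfrac12\tanh\tau\,\frac{f'(\tau)}{f(\tau)}=-b\tanh\tau\,\frac{g(\tau)}{f(\tau)},
\end{equation}
which gives $\im(p/b)<0$. The other inequality follows by applying this one to the pair $(\bar b,\bar a)$, since
$p(\bar b,\bar a)=\overline{p(a,b)}$. $\Box$

\medskip
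In (\ref{eq:zeta}) we have $r=k+1$ and $4N\tau=\pi$, so the lemma applies at every odd point with $k\geq0$.

\begin{prop}
\label{pp:half}
On the half lattice $k\geq0$ the map $\zeta$ satisfies (\ref{eq:dcm}), and all of its quadrilaterals are
strictly convex and positively oriented.
\end{prop}
{\bf Proof.} Let $(k,m)$ be odd and write $\zeta=\zeta_{k,m}$. Denote its neighbours $\zeta_{k+1,m}$,
$\zeta_{k,m+1}$, $\zeta_{k,m-1}$, $\zeta_{k-1,m}$ by $\zeta_E,\zeta_N,\zeta_S,\zeta_W$ (the last only for $k\geq1$). The function $X$ has
no zeroes or poles off the real axis and $X(x+1)=X(x)(x+\frac12)/x$. Hence $\zeta_E=X(a+\frac12)X(b+\frac12)\neq 0$ and
\begin{equation}
\label{eq:nbrs}
\frac{\zeta_N}{\zeta_E}=1-\frac1{2a},\qquad\frac{\zeta_S}{\zeta_E}=1-\frac1{2b},\qquad
\frac{\zeta_W}{\zeta_E}=\Big(1-\frac1{2a}\Big)\Big(1-\frac1{2b}\Big).
\end{equation}
With $\Lambda=\zeta_E/2ab$ this gives
\begin{equation}
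\label{eq:edges}
\begin{array}{ll}
\zeta-\zeta_E=\Lambda p,&\zeta-\zeta_N=\Lambda(p+b),\\[.5ex]
\zeta-\zeta_S=\Lambda(p+a),\qquad&\zeta-\zeta_W=\Lambda(p+a+b-\frac12).
\end{array}
\end{equation}
Every quadrilateral of the half lattice has an odd vertex on its left side, so it is $Q_{k,m}$ or
$Q_{k,m-1}$ for some odd $(k,m)$.

The vertices of $Q_{k,m}$ are $\zeta,\zeta_E,\hat\zeta,\zeta_N$, where $\hat\zeta=\zeta_{k+1,m+1}$. The point
$\hat\zeta$ has parameters $(a,b+1)$, its southern neighbour is $\zeta_E$ and its western neighbour is $\zeta_N$. Put
$c=a+b+\frac12$ and $\hat p=p(a,b+1)$. By (\ref{eq:edges}),
\[
\frac{\zeta-\zeta_E}{\zeta-\zeta_N}=\frac{p}{p+b},\qquad
\frac{\hat\zeta-\zeta_E}{\hat\zeta-\zeta_N}=\frac{\hat p+a}{\hat p+c}.
\]
Abbreviate $F_1=F(a+1,b+1;c+1;s)$ and $F_2=F(a,b+1;c;s)$. Comparing power series gives
\[
\begin{array}{ll}
\vartheta F(a,b;c;s)=(sab/c)F_1,&(\vartheta+a)F(a,b+1;c+1;s)=aF_1,\\[.5ex]
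(\vartheta+b)F(a,b;c;s)=bF_2,\qquad&(\vartheta+c)F(a,b+1;c+1;s)=cF_2,
\end{array}
\]
and these identities continue analytically to all $s<0$. By lemma \ref{lem:positive} neither $p$ nor $p+b$
vanishes, so $F_1,F_2\neq0$ and
\[
\frac{p}{p+b}=s\,\frac{aF_1}{cF_2}=s\,\frac{\hat p+a}{\hat p+c}.
\]
The cross-ratio of $Q_{k,m}$ is therefore
\[
\frac{(\zeta-\zeta_N)(\hat\zeta-\zeta_E)}{(\zeta-\zeta_E)(\hat\zeta-\zeta_N)}=\frac1s=q.
\]
Further, $(\zeta_N-\zeta)/(\zeta_E-\zeta)=1+b/p$ has positive imaginary part by lemma \ref{lem:positive}. So $Q_{k,m}$
is strictly convex and positively oriented.

The vertices of $Q_{k,m-1}$ are $\zeta_S,\check\zeta,\zeta_E,\zeta$, where $\check\zeta=\zeta_{k+1,m-1}$ has
parameters $(a+1,b)$. The same calculation with $a$ and $b$ exchanged shows that its cross-ratio is
\[
\frac{(\zeta-\zeta_S)(\check\zeta-\zeta_E)}{(\zeta-\zeta_E)(\check\zeta-\zeta_S)}=q.
\]
Finally $(\zeta_E-\zeta)/(\zeta_S-\zeta)=(1+a/p)^{-1}$ has positive imaginary part, again by lemma
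\ref{lem:positive}. $\Box$

\subsection{Reflection and completion of the proof.}

\begin{lem}
\label{lem:column}
The column $k=0$ lies on the imaginary axis:
\[
z_{0,m}=\left\{\begin{array}{ll}
i\,m&m\ \hbox{even},\\
i\,\big(m+\tanh\tau\,\tanh((\kappa-m)\tau)\big)\quad&m\ \hbox{odd}.\end{array}\right.
\]
\end{lem}
{\bf Proof.} Here $a+b=1$. The reflection formula for $\Gamma$ gives
\begin{equation}
\label{eq:reflect}
X(x)X(1-x)=(\tfrac12-x)\tan\pi x.
\end{equation}
So for even $m$ we have $\zeta_{0,m}=\frac12(\nu-m)\cot(\pi\nu/2)$, which is the first formula.

For odd $m$ put $\mu=a-b=\nu-m$. The solution of (\ref{eq:radial}) is $f=\sinh\mu t/(\mu\sinh t)$, so by
(\ref{eq:p}) we have $p+\frac12=\frac12\mu\tanh\tau\coth\mu\tau$. By (\ref{eq:edges}),
$\zeta_N-\zeta_S=\Lambda\mu$ and
\[
\zeta-\tfrac12(\zeta_N+\zeta_S)=\Lambda(p+\tfrac12)=\tfrac12(\zeta_N-\zeta_S)\tanh\tau\coth\mu\tau.
\]
Hence $z_{0,m}=i(m+\tanh\tau\coth\mu\tau)$. Our choice of $\im\nu$ makes $\mu\tau=(\kappa-m)\tau+\pi i/2$,
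and therefore $\coth\mu\tau=\tanh((\kappa-m)\tau)$. $\Box$

\medskip\noindent
{\bf Proof of theorem \ref{th:example}.} On $k\geq0$ the map $z$ is a complex affine image of $\zeta$. By lemma
\ref{lem:column} the relation $z_{k,m}=-\overline{z_{-k,m}}$ also holds for $k=0$. Reflecting both the
lattice and the plane preserves orientation and real cross-ratios. So by proposition \ref{pp:half} $z$
is an immersed DCM on all of $\Z^2$.

To see that it tiles the plane it suffices to show that the extension of $\zeta$ is proper on $k\geq0$. Each
triangle consists of an odd vertex and two of its neighbours. An odd vertex lies in the convex hull of its neighbours: for $k\geq1$
this holds in any immersion, and for $k=0$ it lies between $\zeta_S$ and $\zeta_N$ by lemma \ref{lem:column}. So
we must show that these convex hulls tend to infinity with $(k,m)$.

Let $N=\pi/4\tau$. On the lines $\im x=\pm N$ the ratio $|X(x)|/|x|^{1/2}$ is bounded above and below. This
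follows from Stirling's formula for $\re x\geq0$ and from (\ref{eq:reflect}) for $\re x\leq0$. As
$(k,m)\to\infty$ we have $\max(|a|,|b|)\to\infty$, while $|a+\frac12|,|b+\frac12|\geq N$. Hence $\zeta_E\to\infty$.
Suppose, say, that $|b|\geq|a|$. By (\ref{eq:nbrs}) the convex hull, divided by $\zeta_E$, lies within
$O(1/|b|)$ of the segment from $1$ to $1-1/2a$. This segment stays a fixed distance from $0$, because for $0\leq t\leq1$
\[
\Big|1-\frac{t}{2a}\Big|\geq\frac{\max(N,|a|-\frac12)}{|a|}\geq\frac{N}{N+\frac12}.
\]
So the convex hulls tend to infinity, as required.

For the last two statements, let $m$ be even and let $\chi(m,\kappa)$ be the cross-ratio of
$z_{0,m},\ldots,z_{0,m+3}$. The points $0,1+\epsilon,2,3+\epsilon$ have cross-ratio
$-(1+\epsilon)^2/((1-\epsilon)(3+\epsilon))$, which is strictly monotone for $|\epsilon|<1$. So by lemma
\ref{lem:column} $\chi$ has two different limits as $\kappa-m\to\pm\infty$. For a periodic tiling the
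corresponding cross-ratio is independent of $m$, hence $z$ is not equivalent to one. Moreover $\chi(0,\kappa)$ is continuous
and non-constant, so it takes uncountably many values. Since the vertices of any one map have only countably
many cross-ratios, there are uncountably many classes. $\Box$

\begin{cor}
\label{cor:quadrant}
For $\kappa=0$ the quadrilaterals with $k,m\geq0$ tile the first quadrant of $\C$, with $z_{0,0}=0$, $z_{k,0}\in\R_+$ and
$z_{0,m}\in i\R_+$. The points $z_{0,m}$ are not equally spaced.
\end{cor}
{\bf Proof.} When $\nu$ is imaginary, changing the sign of $m$ replaces $(a,b)$ by $(\bar b,\bar a)$. Hence
$z_{k,-m}=\overline{z_{k,m}}$. The extension of $z$ is thus an orientation preserving homeomorphism which commutes
with the reflections in both axes. The rest follows from lemma \ref{lem:column}. $\Box$

\medskip\noindent
{\bf Example.} For $q=-1$ and $\kappa=0$ we have $\tau=\log(1+\sqrt2)$. The first few vertices are $z_{0,0}=0$, $z_{0,1}=i/2$,
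$z_{0,2}=2i$ and
\[
\begin{array}{ll}
z_{1,0}=\pi/4\tau\approx0.891,&z_{2,0}\approx1.280,\\[.5ex]
z_{1,1}=i\nu/(\nu-1)\approx0.427+0.761i,\qquad&z_{2,2}\approx0.860+1.271i.
\end{array}
\]
Along any ray in the sector $k>|m|$, Stirling's formula shows that the even vertices are asymptotic to a
constant multiple of $\sqrt{k^2-m^2}$. So at large scales the map is far from affine.

\section{Rigidity.}

\subsection{Logarithmic coordinates.}

Write $q=-\rho^2$ with $\rho>0$ and let $z$ be an immersion. To each horizontal edge we assign a logarithm $\ell$ of
$z_{k+1,m}-z_{k,m}$, and to each vertical edge a logarithm $\ell$ of $(z_{k,m+1}-z_{k,m})/i\rho$. In any
quadrilateral the ratio of a vertical to a horizontal edge lies in the upper half plane. We may therefore ask that the
values of $\ell$ on consecutive sides of a square differ by an element of the strip
\[
\caS=\{\xi\in\C:|\im\xi|<\pi/2\}.
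\]
These choices are consistent. Indeed, going around a square or around a vertex takes four steps, and the only
multiple of $2\pi i$ which is a sum of four elements of $\caS$ is zero. For the same reason (\ref{eq:dcm})
says that the two horizontal sides of a square have the same sum of $\ell$ as the two vertical sides.
Hence there is a function $U:\Z^2\to\C$ with $\ell=U(x)+U(y)$ on each edge $xy$.

For a function $h$ on $\Z^2$ we define, on the square $(k,m)$,
\[
D_+h=h_{k+1,m+1}-h_{k,m},\qquad D_-h=h_{k,m+1}-h_{k+1,m},
\]
and $|Dh|^2=|D_+h|^2+|D_-h|^2$. Put $\xi=D_+U$ and $\eta=D_-U$. Both lie in $\caS$, and the angles of the
quadrilateral are $\pi/2\pm\im\xi$ and $\pi/2\pm\im\eta$. Its bottom, right, left and top edges are proportional to
$1$, $i\rho e^\xi$, $i\rho e^\eta$ and $e^{\xi+\eta}$. Since it closes up,
\begin{equation}
\label{eq:Phi}
\eta=\Phi(\xi),\qquad\hbox{where}\quad e^{\Phi(\xi)}=\frac{1+i\rho e^\xi}{e^\xi+i\rho}.
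\end{equation}
We call $\xi$ the {\em shape} of the quadrilateral. The map $\Phi$ is a conformal automorphism of $\caS$, and it is
analytic at all but two points of $\partial\caS$, where $|\re\Phi|$ becomes infinite. From (\ref{eq:Phi}) we read off
\begin{equation}
\label{eq:saturate}
\re\xi\to\pm\infty\ \Rightarrow\ \im\eta\to\pm\frac\pi2,\qquad
\re\eta\to\pm\infty\ \Rightarrow\ \im\xi\to\mp\frac\pi2.
\end{equation}

\begin{lem}
\label{lem:monotone}
For $\xi,\xi'\in\caS$ we have $\Phi(\xi')-\Phi(\xi)=A(\xi'-\xi)$, where $A$ depends continuously on $\xi,\xi'$
and $\im A>0$.
\end{lem}
{\bf Proof.} We compute
\[
\Phi'(\xi)=\frac{i(1+\rho^2)}{2\rho\cosh\xi+i(\rho^2-1)}.
\]
This has positive imaginary part because $\re\cosh\xi>0$ on $\caS$. Since $\caS$ is convex we may take $A$ to be the mean of $\Phi'$
along the segment from $\xi$ to $\xi'$. $\Box$

\medskip
We will also use the following identity. If $x_1,\ldots,x_4$ are the corners of a square in anticlockwise order then
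\begin{equation}
\label{eq:stokes}
D_+f\,D_-h-D_-f\,D_+h=\sum_{j\bmod4}\big(f(x_j)h(x_{j+1})-f(x_{j+1})h(x_j)\big).
\end{equation}
When this is summed over several squares the interior edges cancel.

\begin{lem}
\label{lem:energy}
Suppose that $D_-h=A_QD_+h$ on every square $Q$ outside a finite set $\caE$, with all $A_Q$ in a compact subset of the
upper half plane. Let $\phi\geq0$ have finite support, and let $\phi_Q$ and $\omega_Q$ be its maximum and its
oscillation on $Q$. Then
\[
\sum_Q\phi_Q^2|Dh|^2\leq C\sum_Q\omega_Q^2\max_Q|h|^2+C\sum_{Q\in\caE}\phi_Q^2|Dh|^2,
\]
where $C$ depends only on the compact set. If $h$ is bounded then $\sum|Dh|^2<\infty$, and if also
$\caE=\emptyset$ then $Dh=0$.
\end{lem}
{\bf Proof.} Sum (\ref{eq:stokes}) over all squares with $f=\phi^2\bar h$. The result is zero. Since
$D_\pm f=\phi_Q^2\overline{D_\pm h}+O(\phi_Q\omega_Q\max_Q|h|)$ we obtain
\[
\sum_Q\phi_Q^2\im(\overline{D_+h}\,D_-h)\leq C\sum_Q\phi_Q\,\omega_Q\,|Dh|\max_Q|h|.
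\]
Outside $\caE$ we have $\im(\overline{D_+h}\,D_-h)=\im A_Q\,|D_+h|^2\geq C^{-1}|Dh|^2$. The inequality now follows from Cauchy--Schwarz. For the last statement let $\phi$ be $1$ for $|x|\leq R$, $0$ for $|x|\geq R^2$,
and $2-\log|x|/\log R$ in between. Then $\sum\omega_Q^2=O(1/\log R)$, and we let $R\to\infty$. $\Box$

\subsection{Immersions with angles bounded below.}

Let us call $z$ {\em elementary} if it has the form (\ref{eq:tiling}) or the form
\begin{equation}
\label{eq:exp}
z_{k,m}=d+c_{k+m}\,\lambda_1^k\lambda_2^m,
\end{equation}
where $c_j$ depends only on the parity of $j$. The maps (\ref{eq:exp}) are the discrete exponentials and
zigzags of \cite[\S3.2]{HMNP}.

\begin{lem}
\label{lem:elementary}
An immersion whose shapes $\xi_{k,m}$ depend only on the parity of $k+m$ is elementary. If it is an embedding then it
is a periodic tiling.
\end{lem}
{\bf Proof.} The lattice translations by $(1,1)$ and $(1,-1)$ preserve all shapes, so each changes $\ell$ by a
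constant and acts on $z$ by a similarity. These two similarities commute. If both are translations we get
(\ref{eq:tiling}). Otherwise they have a common fixed point $d$ and we get (\ref{eq:exp}). In the second case,
since $\C^*$ has no discrete subgroup isomorphic to $\Z^2$, there are non-zero lattice translations which act by
similarities arbitrarily close to the identity. Hence two quadrilaterals overlap. $\Box$

\begin{thm}
\label{th:rigid}
Let $z:\Z^2\to\C$ be an immersed discrete conformal map with $q<0$ whose angles are bounded below by a positive constant. Then $z$
is elementary. If $z$ is embedded then it is a periodic tiling.
\end{thm}
{\bf Proof.} By hypothesis $|\im\xi|$ and $|\im\eta|$ are bounded away from $\pi/2$. So by (\ref{eq:saturate}) the shapes lie
in a compact subset of $\caS$. For $v=(1,\pm1)$ put $h(x)=U(x+v)-U(x)$. Each value of $h$ is the $\xi$ or the $-\eta$ of some square, so $h$ is
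bounded. On the square $Q$ we have
\begin{equation}
\label{eq:diff}
D_+h=\xi_{Q+v}-\xi_Q,\qquad D_-h=\Phi(\xi_{Q+v})-\Phi(\xi_Q).
\end{equation}
Lemmas \ref{lem:monotone} and \ref{lem:energy} give $Dh=0$. Hence $\xi_{Q+v}=\xi_Q$ and lemma
\ref{lem:elementary} applies. $\Box$

\medskip\noindent
{\bf Remark.} Schramm's erf pattern \cite{Sch} shows that the bound cannot be dropped for immersions.
Theorem \ref{th:example} shows that it cannot be dropped even for tilings of the plane.

\subsection{Periodic immersions.}

\begin{thm}
\label{th:periodic}
Let $z:\Z^2\to\C$ be an immersed discrete conformal map with $q<0$. If $z_{k+n,m}=z_{k,m}$ for some $n>0$ and all $k,m$, then $z$ is a
discrete exponential or a zigzag. More generally, $z$ is elementary whenever its shapes are periodic in $k$.
\end{thm}

We may assume that the period $n$ is even. Then $U_{k+n,m}-U_{k,m}$ is constant on each parity class. By {\em level} $m$ we mean the points with
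second coordinate $m$, and by {\em row} $m$ the squares between levels $m$ and $m+1$.

\begin{lem}
\label{lem:bounded}
If the shapes are periodic in $k$ then $\re\xi$ and $\re\eta$ are bounded.
\end{lem}
{\bf Proof.} We bound the differences of $\re U$ along the diagonals joining even points. The odd diagonals are
treated by shifting the lattice. Consider the graph formed by the even diagonals on the cylinder $\Z^2/\Z(n,0)$. In each row
it has $n$ edges, which form a cycle through all the vertices on the two adjacent levels. Choose a constant $M$ so that
$u=\re U-Mk$ is single valued on this graph.

For an oriented edge $e$ let $J(e)$ be the change in $\im U$ along the other diagonal of the same square, oriented by
turning $e$ anticlockwise. Then $|J|<\pi/2$ and $J$ is a divergence free flow. So the total upward flux $J_0$ through
a row is independent of the row, and $|J_0|<n\pi/2$. Choose $0<\epsilon\leq\pi/4$ with $n(\pi/2-\epsilon)>|J_0|$. By
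(\ref{eq:saturate}) there is a $T$ such that $J(e)>\pi/2-\epsilon$ whenever $u$ increases by at least $T$ along $e$.

Put $L=4n+2$. Suppose that $u$ changes by more than $n(L+1)T$ along an edge $e_0$, which we may take to be in row $0$. The levels
$-L,\ldots,L+1$ contain $n(L+1)$ vertices. So between the values of $u$ at the ends of $e_0$ there is an interval of length
$T$ which contains no value of $u$ from these levels. Let $V$ be the set of vertices on these levels whose values lie above the interval.
Call an edge of the rows $-L,\ldots,L$ a {\em cut edge} if exactly one of its ends is in $V$. Each cut edge carries a flux greater than
$\pi/2-\epsilon$ into $V$, and $e_0$ is a cut edge.

The net flux into the part of $V$ on the levels $-L+1,\ldots,L$ is zero. The two rows $\pm L$ contribute at most $n\pi$ in
absolute value. Hence the rows strictly between them contain at most $4n$ cut edges. So there are rows $j$ and $j'$, with
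$-L<j<0<j'<L$, which contain no cut edge. Each of these two rows has all or none of its vertices in $V$.

Now balance the flux into the part of $V$ on the levels $j+1,\ldots,j'$. If both rows are in $V$, or neither is, then the cut edges
between them have total flux zero, which is impossible. If just one is in $V$ then their total flux is $\pm J_0$. But in that case
each of the $n$ straight diagonal paths from one row to the other contains a cut edge, and these paths have no edge in common. So the total flux exceeds
$n(\pi/2-\epsilon)>|J_0|$, which is again impossible. $\Box$

\medskip\noindent
{\bf Proof of theorem \ref{th:periodic}.} Put $h_{k,m}=U_{k+2,m}-U_{k,m}=\xi_{k,m}-\eta_{k+1,m}$. This function is periodic in $k$, and
it is bounded by lemma \ref{lem:bounded}. It satisfies (\ref{eq:diff}) with $v=(2,0)$, so by lemma \ref{lem:monotone} the number
$E_{k,m}=\im(\overline{D_+h}\,D_-h)$ is non-negative, and it vanishes only when $\xi_{k+2,m}=\xi_{k,m}$. Define
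\[
I(m)=\sum_{k=1}^n\im(\bar h_{k,m}h_{k+1,m})=\sum_{k=1}^n\re h_{k,m}\,\im(h_{k+1,m}-h_{k-1,m}).
\]
By (\ref{eq:stokes}) with $f=\bar h$ we have $I(m)-I(m+1)=\sum_{k=1}^nE_{k,m}$. Since $I$ is bounded, $E_{k,m}\to0$ as $m\to\pm\infty$.

We claim that $\im D_\pm h\to0$ as well. By lemma \ref{lem:bounded} the shapes lie in a compact subset $K$ of the closed strip on which
$\Phi$ is analytic. So it suffices to consider distinct $\xi,\xi'\in K$ with
\[
\im\big[\overline{(\xi'-\xi)}\,(\Phi(\xi')-\Phi(\xi))\big]=0
\]
and to show that both differences are real. If the segment from $\xi$ to $\xi'$ met $\caS$, the proof of lemma
\ref{lem:monotone} would make the left side positive. So both points lie on one boundary line. Hence $\xi'-\xi$ is
real, and then so is $\Phi(\xi')-\Phi(\xi)$. This proves the claim.

Now $h_{k+1,m}-h_{k-1,m}$ is the difference of a value of $D_+h$ and a value of $D_-h$ in row $m$. So the second formula for $I$
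shows that $I(m)\to0$ as $m\to\pm\infty$. Since $I$ is monotone it vanishes identically. Therefore every $E_{k,m}$ is zero, the shapes have period two in $k$,
and $h$ takes constant values $h^0,h^1$ on the even and odd points.

Let $\xi^0,\xi^1$ be the shapes of the squares of a given row with $k+m$ even and odd respectively. They satisfy
\[
\xi^0-\Phi(\xi^1)=h^0,\qquad\xi^1-\Phi(\xi^0)=h^1.
\]
By lemma \ref{lem:monotone} the differences between two solutions of this system satisfy $\delta^0=A^1\delta^1$ and
$\delta^1=A^0\delta^0$, with $A^0,A^1$ in the upper half plane. Since $A^0A^1\neq1$ the differences vanish. So all rows
have the same $\xi^0,\xi^1$ and $z$ is elementary by lemma \ref{lem:elementary}. If $z$ itself is periodic in $k$ it cannot be of the
form (\ref{eq:tiling}), since $\alpha=0$ would give quadrilaterals of zero area. $\Box$

\section{The Discrete Power Function.}

Fix $0<\theta<\pi$. By a {\em sector map} we mean an immersed DCM defined for $k,m\geq0$ with $z_{0,0}=0$, $z_{k,0}\in\R_+$ and
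$z_{0,m}\in e^{i\theta}\R_+$.

\begin{thm}
\label{th:sector}
For given $q<0$ and $\theta$ there is, up to a positive factor, at most one sector map whose angles are bounded below.
\end{thm}
{\bf Proof.} Let $z$ be such a map. Along each boundary ray, consecutive values of $\im\ell$ differ by a multiple of $\pi$ which is less than $\pi$ in
absolute value, so $\im\ell$ is constant. We normalise so that $U_{0,0}=0$ and $\im\ell=0$ on the horizontal ray. Then $U_{k,0}$ is real, while
$\im U_{0,m}$ is $0$ for even $m$ and $\theta-\pi/2$ for odd $m$.

Extend $(\xi,\eta)$ to all the squares of $\Z^2$, letting the reflection $m\mapsto-m$ act by $(\xi,\eta)\mapsto(-\bar\eta,-\bar\xi)$ and the
reflection $k\mapsto-k$ by $(\xi,\eta)\mapsto(\bar\eta,\bar\xi)$. These substitutions preserve (\ref{eq:Phi}), which can be written as
$\sinh\frac12(\xi+\eta)=i\rho\sinh\frac12(\xi-\eta)$. They correspond to extending $U$ across a boundary ray by complex
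conjugation, adding a constant on the odd points where necessary. So around each vertex other than the origin we still have $(\xi,\eta)=(D_+U,D_-U)$ for a
locally defined $U$. Hence the bounded functions $h$ in the proof of theorem \ref{th:rigid}, which are given by $\xi$ and $-\eta$, satisfy
(\ref{eq:diff}) on all but finitely many squares. Lemma \ref{lem:energy} gives
\[
\sum_Q|\xi_{Q+v}-\xi_Q|^2<\infty,\qquad v=(1,\pm1).
\]
The half-turn about the origin preserves the parity of squares and changes the sign of $\xi$. So on each parity class $\xi$ has mean zero over
the annulus $[-2R,2R]^2\setminus[-R,R]^2$. By the Poincar\'e inequality its mean square over this annulus tends to zero as
$R\to\infty$. Therefore so does its mean square over $[-R,R]^2$.

Let $\tilde z$ be a second such map, and now put $h=U-\tilde U$. This is real on both rays, so it extends to $\Z^2$ by
$h_{k,-m}=h_{-k,m}=\bar h_{k,m}$. The extension is an even function with $D_+h=\xi-\tilde\xi$ and $D_-h=\eta-\tilde\eta$. Thus $Dh$ is bounded and
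$D_-h=A_QD_+h$ on every square. The $A_Q$ lie in a compact subset of the upper half plane, and over large boxes they tend to $A=\Phi'(0)$ in mean square.
We must show that $Dh=0$, for then $z$ and $\tilde z$ have the same shapes.

Suppose not, and let $E(R)$ be the sum of $|Dh|^2$ over the squares in $[-R,R]^2$. Since $E(R)=O(R^2)$ we may choose
$R_j$ to maximise $E(R)/R^3$ over the integers $R\geq j$. Then $E(tR_j)\leq t^3E(R_j)$ for every positive integer $t$. On each parity
class subtract from $h$ its mean over $[-2R_j,2R_j]^2$ and divide by $E(R_j)^{1/2}$. Then shrink the lattice by the factor $R_j$ and interpolate bilinearly.
The two resulting sequences are bounded in the Sobolev space $W^{1,2}_{\rm loc}(\R^2)$. Along a subsequence they converge, weakly in this space and
strongly in $L^2_{\rm loc}$, to even functions $H^0,H^1$. These have mean zero on $[-2,2]^2$, and their Dirichlet integrals over $[-t,t]^2$ are $O(t^3)$.

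Apply lemma \ref{lem:energy} to the normalised $h$, with a cut-off which equals $1$ on $[-R_j,R_j]^2$, is supported inside $[-2R_j,2R_j]^2$ and has $\omega_Q=O(1/R_j)$.
This bounds the $L^2$ norms on $[-2,2]^2$ from below, so $H^0,H^1$ are not both zero. On the other hand, write $\partial_\pm=\pm\partial_k+\partial_m$. Since
the $A_Q$ are bounded and converge in mean square, the equation passes to the limit on each parity class of squares:
\[
\partial_-H^1=A\,\partial_+H^0,\qquad\partial_-H^0=A\,\partial_+H^1.
\]
As $A$ is not real, each of $H^0\pm H^1$ is an entire holomorphic function of a suitable real-linear complex coordinate on $\R^2$. The growth
bound makes these functions affine. Being even and of mean zero, they vanish. This contradiction proves the theorem. $\Box$

\begin{cor}
\label{cor:power}
Let $q=-1$, $0<\gamma<2$ and $\theta=\gamma\pi/2$. Up to scale, $Z^\gamma$ is the only sector map whose angles are bounded below. For
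$\gamma=1$ this is false without the bound, even among maps which tile the sector.
\end{cor}
{\bf Proof.} Agafonov \& Bobenko \cite{AgaB} proved that $Z^\gamma$ is an immersion with these boundary values. Bobenko \& Its \cite{BobI}
proved that
\[
Z^\gamma_{k,m}=C_\gamma\,(k+i\,m)^\gamma\big(1+O((k^2+m^2)^{-1})\big)\quad\hbox{as}\ k^2+m^2\to\infty,
\]
with a constant $C_\gamma>0$. So its angles tend to $\pi/2$ and are bounded below. Since $Z^1_{k,m}=k+i\,m$, the last statement is corollary
\ref{cor:quadrant}. $\Box$

\medskip\noindent
{\bf Remark.} We have not classified all embedded DCM's, and we do not know whether they form an infinite dimensional
family. We also do not know whether the bound in corollary \ref{cor:power} is needed when $\gamma\neq1$. Our
construction gives only right angles, because the straight column in lemma \ref{lem:column} depends on the shift by $\frac12$ in the definition of $X$.

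\end{document}
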